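# TOLERANCE REGIONS BASED ON DATA DEPTH: A SHORT PROOF OF THEIR ASYMPTOTIC VALIDITY

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the main theorem of Li and Liu (2008) on the $\beta$-*content* and $\beta$-*expectation* of depth-based tolerance regions. The sample region is placed between two level sets of the population depth, and this one chain of inclusions is measured twice, by the true distribution and by the empirical distribution. The only limit theorems needed are the Glivenko–Cantelli theorem on the line and bounded convergence. The argument shows more than the original statement: the content of the union of the $r$ innermost spacings differs from $r/n$ by an amount that tends to zero almost surely, uniformly in $r$. Asymptotic minimality follows from the same inclusions.

**1. Introduction.** A "tolerance region" is a set, computed from a sample, that is meant to contain a prescribed proportion of the population. Wilks [10] built such sets on the line from order statistics, and Tukey [9] extended the construction to higher dimensions by means of ordering functions fixed in advance. Later proposals estimate a level set of the density [2] or minimize volume over a given class of sets [4]. Li and Liu [8] let the data choose the shape: they order the sample by depth and take the union of the innermost spacings.

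The difficulty with their region is that one sample determines both the ordering and the cutoff, so the exact Beta law of Wilks is lost. Their main result, Theorem 3.3 of [8], shows that the region is nevertheless valid for large samples. Its proof compares the region with the one that would be used if the distribution were known. This requires the convergence of the cutoff, a lemma of He and Wang [6] on the convergence of depth contours, and a normal approximation for the comparison region.

Our purpose is to show that none of these steps is needed. We never determine where the cutoff lies. Wherever it lies, the true content of the region and the fraction $r/n$ fall in nearly the same short interval.

Section 2 fixes the notation and the assumptions. Section 3 proves the main theorem and then turns to minimality. Section 4 compares the argument with earlier ones and credits its ingredients, and Section 5 describes the scope of the result. The proofs concerning minimality are in the Appendix.

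**2. Tolerance regions derived from data depth.** We first recall the construction in [8].

2.1. *Depth ordering and the sample region.* Let $X_1,X_2,\ldots$ be independent observations from a distribution $F$ on $\Re^p$. Write $P_F$ for the corresponding measure and $P_n$ for the empirical measure of $X_1,\ldots,X_n$. Let $D=D_F$ be the population depth and $D_n=D_{F_n}$ the sample depth. Both are bounded, nonnegative and measurable, the latter jointly in the point and the sample. We abbreviate $\{x:D(x)>t\}$ to $\{D>t\}$.

Let $\hat Z^{[1]}\ge\cdots\ge\hat Z^{[n]}$ be the values $D_n(X_i)$ in decreasing order. The union of the $r$ innermost sample spacings is

$$(2.1)\qquad O_{n,r}=\{D_n>\hat Z^{[r]}\},\qquad 1\le r\le n.$$

The region used when $F$ is known is the special case $D_n=D$. Throughout, $\beta,\gamma\in(0,1)$, and $\xi_\gamma$ is the $\gamma$-quantile of the standard normal distribution.

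2.2. *Assumptions.* We use two conditions:

(A) $d_n=\sup_x|D_n(x)-D(x)|\to0$ almost surely.

(B) $P_F(D=c)=0$ for every real $c$.

Condition (A) is condition (i) of [8]. Their condition (ii) concerns elliptical $F$, and makes $D$ a strictly monotone function of $e(x)=(x-\mu)'\Sigma^{-1}(x-\mu)$. Each set $\{D=c\}$ then lies in a level set of $e$, so (ii) implies (B). We do not assume that $F$ is elliptical.

Define

$$(2.2)\qquad Q(u)=\sup_t P_F(|D-t|\le u),\qquad \kappa_n=\sup_I|P_n(D\in I)-P_F(D\in I)|,$$

where $I$ runs over the half-lines $(t,\infty)$ and $[t,\infty)$. Under (B) the distribution function of $D(X_1)$ is continuous, hence uniformly continuous, so $Q(u)\to0$ as $u\to0$. The Glivenko–Cantelli theorem, applied to the i.i.d. real variables $D(X_i)$, says that $\kappa_n\to0$ almost surely.

**3. Properties of the tolerance regions.**

3.1. *Content and expectation.* The main theorem is a consequence of the following bound.

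THEOREM 3.1. *For every sample and every $1\le r\le n$,*

$$(3.1)\qquad |P_F(O_{n,r})-r/n|\le Q(d_n)+\kappa_n.$$

*Under* (A) *and* (B), *the right side tends to zero almost surely.*

PROOF. Put $t=\hat Z^{[r]}$. Since $|D_n-D|\le d_n$,

$$(3.2)\qquad L:=\{D>t+d_n\}\subset\{D_n>t\}\subset\{D_n\ge t\}\subset\{D\ge t-d_n\}=:U.$$

The second set is $O_{n,r}$. By the choice of $t$, it contains fewer than $r$ of the observations, while the third set contains at least $r$. Measuring (3.2) first by $P_F$ and then by $P_n$ gives

$$(3.3)\qquad P_F(L)\le P_F(O_{n,r})\le P_F(U),\qquad P_n(L)\le r/n\le P_n(U).$$

On $L$ and on $U$, the two measures differ by at most $\kappa_n$. Therefore

$$|P_F(O_{n,r})-r/n|\le P_F(U\setminus L)+\kappa_n.$$

Since $U\setminus L=\{|D-t|\le d_n\}$, this proves (3.1). The last assertion holds because $Q(d_n)\to0$ and $\kappa_n\to0$ almost surely. $\square$

The dependence of $t$ and $D_n$ on the sample causes no difficulty, since the suprema in (2.2) cover every cutoff. We now obtain Theorem 3.3 of [8], with the limits identified.

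THEOREM 3.2. *Assume* (A) *and* (B), *and let $\varepsilon>0$. Suppose that the integers $1\le r_{n,j}\le n$, $j=1,2,3$, satisfy*

$$\sqrt n\Big(\frac{r_{n,1}}{n}-(\beta+\varepsilon)\Big)\to\xi_\gamma\sqrt{\beta(1-\beta)},$$

$$\sqrt n\Big(\frac{r_{n,2}}{n}-(\beta-\varepsilon)\Big)\to\xi_\gamma\sqrt{\beta(1-\beta)},\qquad \frac{r_{n,3}}{n+1}\to\beta.$$

*Then*

$$\lim_{n\to\infty}P\big(P_F(O_{n,r_{n,1}})\ge\beta\big)=1\ge\gamma,$$

$$\lim_{n\to\infty}P\big(P_F(O_{n,r_{n,2}})\ge\beta\big)=0\le\gamma,$$

$$\lim_{n\to\infty}E\big(P_F(O_{n,r_{n,3}})\big)=\beta.$$

PROOF. The ratios $r_{n,j}/n$ tend to $\beta+\varepsilon$, $\beta-\varepsilon$ and $\beta$. By Theorem 3.1, the three contents tend almost surely to the same limits. The indicators of the two events thus tend almost surely to $1$ and $0$, and all three claims follow by bounded convergence. $\square$

This completes the proof of the main theorem.

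REMARK 3.1. Display (3.15) of [8] records (B) only for $c>0$. As noted above, their condition (ii) also excludes an atom at zero. If such an atom is allowed, we still have $P_F(O_{n,r_n})\to q$ almost surely whenever $r_n/n\to q<P_F(D>0)$.

To see this, choose $s>0$ with $P_F(D>s)>q$. By (3.3), eventually $P_F(L)\le r_n/n+\kappa_n<P_F(D>s)$, so that $t+d_n>s$. The interval $[t-d_n,t+d_n]$ then eventually lies in $(s/2,\infty)$, where the distribution function of $D(X_1)$ is uniformly continuous, and the proof goes through. For $q>P_F(D>0)$ the assertion is false even when $D_n=D$, because every region then lies in $\{D>0\}$.

3.2. *Asymptotic minimality.* Let $\lambda$ be Lebesgue measure and put $H(t)=P_F(D>t)$. Choose $\eta$ with $H(\eta)=\beta$, and let $R_{D,\beta}=\{D>\eta\}$. Passing from probability to volume requires a condition that relates the two:

(C) $\inf\{\lambda(s<D\le u):H(u)<\beta<H(s)\}=0$.

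THEOREM 3.3. *Assume* (A), (B) *and* (C). *If $r_n/n\to\beta$, then*

$$\lambda(O_{n,r_n}\,\Delta\,R_{D,\beta})\to0\qquad\text{a.s.}$$

*Taking $D_n=D$ gives the same conclusion for the region based on known $F$.*

This is the conclusion of Theorem 3.4 of [8], with almost sure convergence in place of convergence in probability.

REMARK 3.2. Condition (C) is not listed in [8], but it is implicit there. The proof in [8] treats $\eta$ as unique and uses $\lambda(|D-\eta|\le v)\to0$ as $v\downarrow0$. These two facts give (C), with $s=\eta-v$ and $u=\eta+v$. Condition (C) also holds under (B) whenever $F$ has an almost everywhere positive density and $D$ vanishes at infinity. It cannot simply be omitted. The last two statements are verified in the Appendix.

For a density $f$, let $R_{f,\beta}$ be a set of the form $\{f>\xi\}$ with content $\beta$. This is the minimal region considered in [2] and [8].

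COROLLARY 3.1. *Assume* (A). *Let $f=|\Sigma|^{-1/2}g(e)$ and $D=h(e)$, where $g$ is nonincreasing and $h$ is strictly decreasing, and suppose that $R_{f,\beta}$ exists. If $r_n/n\to\beta$, then $\lambda(O_{n,r_n}\,\Delta\,R_{f,\beta})\to0$ almost surely.*

Monotonicity of $g$ is what justifies the identification of $R_{D,\beta}$ with $R_{f,\beta}$ made in [8]. Without it, the density region can be a shell while the depth region is a solid ellipsoid.

**4. Comparison with earlier arguments.** The only earlier proof of Theorem 3.2 known to us is the one in [8]. It has five steps:

(a) a perturbation bound for the ordered depth values;

(b) consistency of the sample quantiles of $D(X_i)$;

(c) the lemma of [6], to show that the estimated region and the known-$F$ region have a small symmetric difference;

(d) the exact law of the content of the known-$F$ region, and its normal approximation;

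(e) three separate transfers of the conclusion from one region to the other.

Here (3.2) and (3.3) replace (a)–(d), and (e) reduces to bounded convergence. No second random region is introduced, and neither the cutoff nor the sets have to converge.

The ingredients are not new. Enclosing a sample depth region between two population regions is the device of Zuo and Serfling [13], Theorem 4.1; see also Dyckerhoff [5]. They use it at fixed depth levels to prove convergence of sets. Zuo and He [12] control depth ranks through a band whose width is a multiple of $d_n$. Estimated cutoffs for density level sets are analyzed in [1] and [7], under smoothness assumptions and with rates.

The closest precedent for (3.1) is Theorem 2 of Chernozhukov, Wüthrich and Zhu [3], refined by Xu and Xie [11]. It bounds the coverage error of a conformal prediction set by a Kolmogorov distance plus a term for the error of the score. Its proof compares three distribution functions, passes to $p$-values and applies the probability integral transformation. That result allows dependent data and weaker forms of consistency. However, it assumes that the score has a bounded density, and it concerns the expected content only.

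The simplification offered here is to apply the inclusions at the random cutoff itself, and to measure them by $P_n$ as well as by $P_F$.

**5. Concluding remarks.** The proof uses no geometric property of depth, and applies to any uniformly consistent ordering function that satisfies (B). It also gives a rate. If $D(X_1)$ has a bounded density, then (3.1) is of order $d_n+\kappa_n=O_P(d_n+n^{-1/2})$.

Theorem 3.2, like the original, requires $\varepsilon>0$. Remark 3.2 of [8] suggests taking $\varepsilon=0$ in practice. We make no claim about that choice for the standard depths, but it cannot be justified by (A) and (B) alone.

For an example, let $F$ be standard bivariate normal and $D$ the Mahalanobis depth. Let $D_n$ equal $D+n^{-1/4}$ at the observations and $D$ elsewhere. If $r_n=n\beta+O(\sqrt n)$, the usual rate for sample quantiles gives $\hat Z^{[r_n]}=\eta+n^{-1/4}+O_P(n^{-1/2})$. The content of the region is $H(\hat Z^{[r_n]})$, which is below $\beta$ with probability tending to one.

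## APPENDIX

PROOF OF THEOREM 3.3. Fix a sample sequence for which $d_n\to0$ and $\kappa_n\to0$. Let $L_n$ and $U_n$ be the outer sets in (3.2) for $r=r_n$. By (3.3),

$$P_F(L_n)-\kappa_n\le r_n/n\le P_F(U_n)+\kappa_n.$$

Also $P_F(U_n\setminus L_n)\le Q(d_n)\to0$. Hence $P_F(L_n)$ and $P_F(U_n)$ both tend to $\beta$.

Take $s,u$ with $H(u)<\beta<H(s)$. Of any two upper level sets of $D$, one contains the other. Comparing probabilities therefore shows that, for large $n$,

$$\{D>u\}\subset L_n\subset O_{n,r_n}\subset U_n\subset\{D>s\}.$$

The set $R_{D,\beta}$ also lies between $\{D>u\}$ and $\{D>s\}$. Thus

$$\limsup_{n\to\infty}\lambda(O_{n,r_n}\,\Delta\,R_{D,\beta})\le\lambda(s<D\le u),$$

and (C) completes the proof. $\square$

PROOF OF COROLLARY 3.1. Condition (B) holds as in Section 2.2. Since $g$ is nonincreasing, the function $a\mapsto P_F(e<a)$ is continuous and strictly increasing on $[0,\infty)$ until it reaches $1$. It therefore equals $\beta$ at exactly one point $c>0$. Both $R_{D,\beta}$ and $R_{f,\beta}$ are solid ellipsoids, open or closed, of content $\beta$. Each thus equals $\{e<c\}$ up to a Lebesgue null set.

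For $0<v<c$, put $s=h(c+v)$ and $u=h(c-v)$. Then $H(u)<\beta<H(s)$ and

$$\{s<D\le u\}=\{c-v\le e<c+v\}.$$

The volume of this shell tends to zero with $v$. So (C) holds and Theorem 3.3 applies. $\square$

PROOF OF THE CLAIMS IN REMARK 3.2. Suppose that (B) holds, that the density is positive almost everywhere, and that $D$ vanishes at infinity. Write $\{t:H(t)=\beta\}=[\eta^-,\eta^+]$. Since $H(0)=1$, we have $\eta^->0$. For $0<v<\eta^-$, the sets $\{\eta^--v<D\le\eta^++v\}$ are bounded. As $v\downarrow0$ they decrease to $\{\eta^-\le D\le\eta^+\}$, which has probability zero and hence volume zero. This gives (C).

To see that (C) cannot be omitted, let $F$ spread mass $\beta$ uniformly over the unit ball and mass $1-\beta$ uniformly over $\{2\le|x|\le3\}$. Let $D_n=D$ be the Mahalanobis depth, so that (A) and (B) hold. Then $O_{n,r_n}$ is the open ball whose radius is the $r_n$th smallest of the $|X_i|$.

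Take $r_n=n\beta+\xi_\gamma\sqrt{n\beta(1-\beta)}+O(1)$. The number of observations in the unit ball is binomial with parameters $n$ and $\beta$. By the central limit theorem, the radius is at most $1$ with probability tending to $1-\gamma$, and at least $2$ with probability tending to $\gamma$. Hence $\lambda(O_{n,r_n}\,\Delta\,R)$ does not tend to zero in probability for any fixed set $R$. $\square$
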